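# Counting, Freezing and Hardness of Fixed Points for Almost All Cellular Automata on Random Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the fixed points of binary outer-totalistic cellular automata on random $d$-regular graphs with $N$ nodes. For $d=3$, Koller, Behrens and Zdeborová predicted with the cavity method that the annealed entropy is exact for most rules, and found few frozen rules. We treat rigorously all but a vanishing fraction of the $4^{d+1}$ rules of large fixed degree. For these rules fixed points exist, and the quenched and annealed entropies coincide and equal $(\sqrt{3/8}+o(1))(\pi d)^{-1/4}\sqrt{\log d}$. Apart from nearly homogeneous configurations, the fixed points form clusters at mutual distance at least about $N/2$. Each cluster has all but $N/d$ of its variables frozen, and polynomials of degree $o(N)$ cannot find these fixed points. The counting result follows from a theorem for all rules satisfying an explicit discrepancy condition.

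## Introduction

An outer-totalistic cellular automaton updates a node using only its own state and its number of occupied neighbours. Its fixed points are the solutions of a constraint satisfaction problem with the same constraint at every node. Koller, Behrens and Zdeborová [1] studied these problems on random regular graphs with the non-rigorous cavity method. For $d=3$ they predict that the quenched entropy equals the annealed, or replica symmetric, entropy for all but two rules. They also found a few rules of degree 3 and 4 with frozen clusters, and gave numerical evidence that most of these are hard to solve.

In this paper we prove results on existence, number, clustering, freezing and hardness for almost every rule of every sufficiently large degree. The equality of the two entropies persists. The phase, however, is the opposite of the one most common at $d=3$: almost every rule is clustered and frozen. Asymptotically a quarter of all rules have exponentially many fixed points, none of which a low-degree algorithm can find. Our threshold on $d$ is not explicit, so the tables of [1] for $d=3$ remain predictions.

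Section 1 fixes notation and reviews related work. Section 2 proves the counting theorem for equidistributed rules, and Section 3 applies it to almost all rules. Section 4 establishes clustering, and Section 5 treats freezing and hardness. The auxiliary estimates are proved in the appendices.

## 1 Background and Notation

**Rules.** As in [1], a rule is a word of $d+1$ symbols from $\{\mathtt 0,\mathtt 1,\mathtt +,\mathtt -\}$. The symbol in position $k\in\{0,\dots,d\}$ says whether a node with $k$ occupied neighbours becomes empty, becomes occupied, keeps its state or flips. Let $K_a$ be the set of $k$ at which state $a\in\{0,1\}$ is preserved. A configuration $x\in\{0,1\}^N$ is a fixed point if each node $i$ has its number of occupied neighbours in $K_{x_i}$. Rules correspond bijectively to pairs of subsets $K_0,K_1\subseteq\{0,\dots,d\}$. We write $Z$ for the number of fixed points.

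**Graphs and limits.** The graph $G$ is a uniform pairing of $m=dN$ half-edges, with $m$ even. It is simple with probability bounded away from zero. Hence statements that hold with high probability (w.h.p.) also hold for the uniform simple $d$-regular graph.

We always let $N\to\infty$ first. The symbols $\mathrm{poly}(N)$, $\asymp$, $O_d$ and $o_N$ refer to this limit, and $c_d>0$ may depend on $d$ and the rule. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$, uniformly over the rules considered. Put
$$\varepsilon=d^{-1/4}(\log d)^{1/2},\qquad \eta=(\log d)^3/d,\qquad g_a(t)=\mathbb P(\mathrm{Bin}(d,t)\in K_a).$$
We write $H$ for entropy, $h$ for binary entropy and $D$ for relative entropy. A number $\rho\in[0,1]$ is identified with the law $(\rho_0,\rho_1)=(1-\rho,\rho)$. A configuration is *dense* if its fraction of occupied nodes lies in $[\eta,1-\eta]$. Note that $h(\eta)\le(\log d)^4/d$.

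**Equidistributed rules.** A rule is *$(\beta_0,\beta_1)$-equidistributed* if each $K_a$ contains two consecutive integers and
$$\big||K_a\cap I|-\beta_a|I|\big|\le\sqrt{2|I|\log d}\qquad\text{for all intervals } I\subseteq\{0,\dots,d\}.\tag{1}$$
We assume $\beta_0,\beta_1\in[\beta_*,1]$ for a fixed $\beta_*>0$, on which constants may depend. Set
$$B=\log(\beta_0+\beta_1),\qquad \rho^*=\beta_1/(\beta_0+\beta_1),\qquad c=\beta_*/4.$$

**Relation to earlier work.** In graph theory these fixed points are called $(\sigma,\rho)$-dominating sets [2]. Rigorous results are available for particular related constraints: regular exact cover and occupation problems [4, 5], stable local optima [6, 7], and degree congruences in $G(n,1/2)$ [8]. Directed networks behave differently, with typically $O(1)$ fixed points [9].

A general second moment criterion on random regular graphs is given in [10]. It has to be verified model by model, and it yields approximate rather than exact solutions. To obtain exact ones we use small subgraph conditioning [11]. We restrict to one profile as in [12], and related computations for general models appear in [13, 14]. The link between freezing and hardness was put forward in, among other works, [3]. We know of no earlier rigorous result covering a non-vanishing fraction of the rules of large degree.

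## 2 Exactness of the Replica Symmetric Entropy

**First moments.** Label the nodes by a finite alphabet $S$. For each $s\in S$, prescribe the allowed vectors of neighbour counts at a node labelled $s$. The *profile* $p(s,r)$ is the fraction of half-edges labelled $s$ whose partner is labelled $r$. It is symmetric. Write $\alpha$ for its marginal and $p_s=p(\cdot\mid s)$.

Let $\Gamma_s(w)$ be the probability that $d$ independent samples from a law $w$ are allowed for $s$. Define
$$\Lambda_s(q)=\inf_{w>0}\{\log\Gamma_s(w)+dD(q\|w)\}\le\log\Gamma_s(q)\le0,\tag{2}$$
$$\Psi(p)=H(\alpha)-\frac d2D(p\|\alpha\otimes\alpha)+\sum_s\alpha_s\Lambda_s(p_s).\tag{3}$$

**Lemma 1.** *The expected number of allowed labellings with profile $p$ is at most $\mathrm{poly}(N)e^{N\Psi(p)}$.*

*Suppose that, for each $s$, the differences of allowed count vectors generate all integer vectors of sum zero. Then near any positive profile at which the infima (2) are attained, $\Psi$ is smooth and the expectation is $\asymp N^{-n/2}e^{N\Psi(p)}$, where $n=\binom{|S|+1}2-1$. Here $p$ must be realizable, meaning that all $N\alpha_s$, $mp(s,r)$ and $mp(s,s)/2$ are integers.*

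For one fixed point, $S=\{0,1\}$. We then write $\nu$ for the profile, $\rho$ for its density, $\nu_a=\nu(1\mid a)$, and $F(\nu)$ for (3). The function $F$ is upper semicontinuous. Let
$$\Phi=\max_\nu F(\nu),\qquad\text{so that}\qquad\mathbb EZ\le\mathrm{poly}(N)e^{N\Phi}.$$
For a pair of fixed points, $S=\{0,1\}^2$ and we keep the notation $\Psi$. The *disagreement* of the pair is $\alpha_{01}+\alpha_{10}$. Equidistributed rules satisfy the lattice hypothesis of Lemma 1 in both cases (Appendix A).

**Theorem 1.** *For $d\ge d_0(\beta_*)$, every equidistributed rule with $\Phi>(\log d)^5/d$ satisfies, w.h.p.,*
$$\log Z=N\Phi+O_d(\log N).$$
*In particular the quenched and annealed entropies both equal $\Phi$. Moreover, with $f(\rho)=h(\rho)+\sum_a\rho_a\log g_a(\rho)$,*
$$\Phi=\max_{0\le\rho\le1}f(\rho)+O(\varepsilon^2)=B+O(\varepsilon).\tag{4}$$

The quenched entropy means the limit in probability of $N^{-1}\log Z$. On regular graphs the annealed entropy is the replica symmetric one [1, Section 2].

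**Consequences of equidistribution.** The following three lemmas are proved in Appendix A.

**Lemma 2.** *If $k$ is a sum of at most $d$ independent $\{0,1\}$-valued variables and has variance $V>0$, then $\mathbb P(k\in K_a)=\beta_a+O((\log d)^{1/2}V^{-1/4})$.*

**Lemma 3.** *Parametrize a law $w$ on $\{0,1\}^2$ by its two means $t,t'$ and by $u=w(1,1)$. If its entries are bounded below by a positive constant, then for $s=(a,a')$ and $i+j+l\le2$,*
$$\partial_t^i\partial_{t'}^j\partial_u^l\big(\Gamma_s(w)-\beta_a\beta_{a'}\big)=O(\varepsilon d^{(i+j)/2}).$$
*Likewise $\partial_t^i(g_a(t)-\beta_a)=O(\varepsilon d^{i/2})$ for $i\le2$ and $t$ bounded away from $0$ and $1$.*

**Lemma 4.** *(a) If $\rho\in[\eta,1-\eta]$ and $F(\nu)\ge-1$, then*
$$F(\nu)\le B-D(\rho\|\rho^*)-\tfrac d2D(\nu\|\rho\otimes\rho)+o(1).$$
*(b) If a pair profile has both densities in $[c,1-c]$, disagreement in $[\eta,1-\eta]$ and $\Psi(p)\ge-1$, then*
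$$\Psi(p)\le2B-D(\alpha\|\rho^*\otimes\rho^*)-\tfrac d2D(p\|\alpha\otimes\alpha)+o(1).$$

**One replica.** Let $q$ be bounded away from $0$ and $1$. The function $t\mapsto\log g_a(t)+dD(q\|t)$ is convex in $\log\frac t{1-t}$. By Lemma 3 and Pinsker's inequality, near $q$ it is at least
$$\log g_a(q)-O(\varepsilon\sqrt d)\,|t-q|+2d(t-q)^2.$$
Its minimum is therefore attained, and the minimizer and minimum satisfy
$$t=q+O(\varepsilon/\sqrt d),\qquad\Lambda_a(q)=\log g_a(q)+O(\varepsilon^2).\tag{5}$$

Write $\nu(a,b)=\rho_a\rho_b+(-1)^{a+b}z/\sqrt d$. Pinsker's inequality gives $\frac d2D(\nu\|\rho\otimes\rho)\ge4z^2$. For $\rho\in[c,1-c]$ and $|z|\le1$, (5) and Lemma 3 give
$$F(\nu)\le f(\rho)-4z^2+O(\varepsilon|z|+\varepsilon^2)\le f(\rho)+O(\varepsilon^2),\tag{6}$$
$$F(\rho\otimes\rho)=f(\rho)+O(\varepsilon^2),\qquad f(\rho)=B-D(\rho\|\rho^*)+O(\varepsilon).\tag{7}$$
In particular $\Phi\ge B-O(\varepsilon)$ for every equidistributed rule.

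Now assume $\Phi>(\log d)^5/d$ and let $\nu$ maximize $F$. Since $F(\nu)\le h(\rho)$, we have $\rho\in[\eta,1-\eta]$. Lemma 4(a) then forces
$$\rho=\rho^*+o(1),\qquad z=o(1).\tag{8}$$
Equations (6) and (7) prove (4) with the maximum restricted to $[c,1-c]$. Other densities have $f<\Phi$. Indeed $f\le h(\eta)$ outside $[\eta,1-\eta]$, and inside it $f\le B-D(\rho\|\rho^*)+o(1)$ by Lemma 2.

Let $t_a$ be the minimizer in (5) for $q=\nu_a$. Define the *star law* $\mu$ as follows. Draw a central state $a\sim\rho$, then $d$ independent Bernoulli$(t_a)$ neighbours conditioned on their sum lying in $K_a$. Stationarity in $t$ says that each neighbour is occupied with probability exactly $\nu_a$.

**Two replicas.** Let $\nu\otimes\nu$ denote the profile of two independent replicas.

**Proposition 5.** *Let $\nu$ satisfy (8) and $F(\nu)>0$. Every pair profile $p$ with both one-replica profiles equal to $\nu$ and disagreement in $[\eta,1-\eta]$ satisfies*
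$$\Psi(p)\le2F(\nu)-c_d\|p-\nu\otimes\nu\|^2.$$

*Proof.* Write
$$\alpha_{aa'}=\rho_a\rho_{a'}+(-1)^{a+a'}\theta,\qquad p=\alpha\otimes\alpha+J/\sqrt d.$$
The matrix $J$ is symmetric with zero row sums. Its two one-replica marginals equal $\sqrt d(\nu-\rho\otimes\rho)$, whatever the value of $\theta$. So $\xi=(\theta,J)$ ranges in an affine space. The product profile corresponds to a point $\xi_0=o(1)$.

Fix a small constant $r_0>0$. If $|\xi|>r_0$, Pinsker's inequality shows that the two relative entropy terms in Lemma 4(b) sum to at least $r_0^2/4$. Since $F(\nu)=B+o(1)$, we get $\Psi(p)\le2F(\nu)-r_0^2/8$, which suffices.

On the ball $|\xi|\le r_0$ we construct a concave majorant. For $s=(a,a')$ put
$$v_s=\sqrt d\,(t_a\otimes t_{a'}-\nu_a\otimes\nu_{a'}),$$
which is $O(\varepsilon)$ by (5). Let $\widetilde\Psi(\xi)\ge\Psi(p)$ be obtained by choosing $w_s=p_s+v_s/\sqrt d$ in (2). Then $\widetilde\Psi(\xi_0)=2F(\nu)$. We bound the Hessian term by term.

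- The second derivative of $H(\alpha)$ in $\theta$ is $-\sum_s1/\alpha_s\le-16$.
- The term $\frac d2D(p\|\alpha\otimes\alpha)$ equals $\frac14\sum_{s,r}J_{sr}^2/(\alpha_s\alpha_r)$ up to $O(d^{-1/2})$ in $C^2$. The Hessian of this expression is at least $\frac12I$ in $J$, and its other blocks are $O(r_0)$.
- We have $w_s=\alpha+(J_{s\cdot}/\alpha_s+v_s)/\sqrt d$. Both means of $\alpha$ equal $\rho$. Hence the coordinates $t,t'$ of $w_s$ have first and second derivatives $O(d^{-1/2})$, while those of $u$ are $O(1)$. By Lemma 3, $\log\Gamma_s(w_s)-\log(\beta_a\beta_{a'})$ is $O(\varepsilon)$ in $C^2$. The sum $\sum_s\alpha_s\log(\beta_a\beta_{a'})$ is constant.
- The term $dD(p_s\|w_s)$ is $O(|v_s|^2)$ in $C^2$.

Thus $\nabla^2\widetilde\Psi\preceq-\frac14I$ on the ball, for small $r_0$ and large $d$.

It remains to show $\nabla\widetilde\Psi(\xi_0)=0$. At $\xi_0$ we have $w_s=t_a\otimes t_{a'}$. This is a stationary point in (2), because the conditioned product law has mean $\nu_a\otimes\nu_{a'}$. We may therefore hold $w_s$ fixed when taking the gradient. Then $\log w_s$ and $\log\Gamma_s(w_s)$ are additive over the two replicas, and the function becomes
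$$H(\alpha)-\tfrac d2H(p)+\text{constant}.$$
With the marginals fixed, both entropies are maximal at the product point, so their gradients vanish there. Hence $\widetilde\Psi(\xi)\le2F(\nu)-\frac18|\xi-\xi_0|^2$. ∎

**Proof of Theorem 1.** Choose realizable profiles $\nu^{(N)}=\nu+O_d(1/N)$ approximating the maximizer. Let $Y$ count the fixed points with profile $\nu^{(N)}$. Lemma 1 gives $\mathbb EY\asymp N^{-1}e^{N\Phi}$.

Pairs with disagreement outside $[\eta,1-\eta]$ contribute at most $2e^{Nh(\eta)}\mathbb EY$ to $\mathbb EY^2$. This is exponentially smaller than $(\mathbb EY)^2$, because $h(\eta)<\Phi$. Proposition 5, applied to $\nu^{(N)}$, controls all other pairs.

Appendix B deduces from these two facts that $Y/\mathbb EY$ converges in distribution to an almost surely positive variable. Since $Z\ge Y$, this gives the lower bound. The upper bound is Markov's inequality. ∎

## 3 Classification of Rules for Large $d$

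Draw the symbols of the rule independently, with fixed positive probabilities $p_0,p_1,p_+,p_-$, and put $\beta_a=p_a+p_+$. By Hoeffding's inequality, (1) fails on a given interval with probability at most $2d^{-4}$. The rule is thus equidistributed with probability $1-O(d^{-2})$, and $B=\log(1+p_+-p_-)$. There are three cases.

- **$p_+>p_-$.** Theorem 1 applies, and both entropies equal $\log(1+p_+-p_-)+O(\varepsilon)$.
- **$p_+<p_-$.** By Lemmas 1 and 4(a), w.h.p. there is no dense fixed point.
- **$p_+=p_-$.** The leading term vanishes, and existence depends on the fluctuations of the rule.

The uniform distribution on rules falls in the critical case.

**Theorem 2.** *For all but a fraction $o(1)$ of the $4^{d+1}$ rules, w.h.p. $\log Z=N\Phi+O_d(\log N)$, and*
$$\Phi=\Big(\sqrt{3/8}+o(1)\Big)\frac{\sqrt{\log d}}{(\pi d)^{1/4}}.$$

*Proof.* The numbers $\zeta_{a,k}=2\cdot\mathbf 1\{k\in K_a\}-1$ are independent uniform signs. Put
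$$X(\rho)=\sum_{a,k}\rho_a\,\zeta_{a,k}\,\mathbb P(\mathrm{Bin}(d,\rho)=k)=\sum_a\rho_a(2g_a(\rho)-1).$$
For an equidistributed rule and $\rho\in[c,1-c]$, Lemma 3 gives
$$f(\rho)=-D(\rho\|\tfrac12)+X(\rho)+O(\varepsilon^2),\qquad X=O(\varepsilon),\qquad X'=O(\varepsilon\sqrt d).$$
For $\rho=\frac12+o(1)$, the local limit theorem gives $\operatorname{Var}X(\rho)=(1+o(1))\sigma^2$, where $\sigma^2=1/(2\sqrt{\pi d})$. The claim is that $\Phi=(1+o(1))\sigma\sqrt{\frac34\log d}$. Fix a small $\gamma>0$.

*Lower bound.* Take points spaced by $3d^{-1/2}\log d$ in $|\rho-\frac12|\le d^{-1/8}$. Their number is of order $d^{3/8}/\log d$, and $D(\rho\|\frac12)=o(\varepsilon)$ at each. Truncate $X(\rho)$ to $|k-d\rho|\le\sqrt d\log d$. The error is smaller than any power of $d$, and the truncated sums are independent.

We use Kolmogorov's exponential lower bound [15, Theorem 5.2.2]. It says that a sum of independent centred terms, with standard deviation $\sigma$ and each term bounded by $\kappa\sigma$, exceeds $u\sigma$ with probability at least $e^{-(1+o(1))u^2/2}$ when $u\to\infty$ and $u\kappa\to0$. Here $\kappa=O(d^{-1/4})$.

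With $u^2=(\frac34-\gamma)\log d$, each truncated sum exceeds $u\sigma$ with probability at least $d^{-3/8+\gamma/4}$. With probability $1-o(1)$ one of them does. By (7), $\Phi\ge u\sigma-o(\varepsilon)$. In particular Theorem 1 applies.

*Upper bound.* By (6)–(8), it suffices to maximize $f$ over $|\rho-\frac12|=O(\sqrt\varepsilon)$. A grid of spacing $d^{-1/2}/\log d$ in this range has $d^{3/8+o(1)}$ points and approximates $\max X$ within $o(\varepsilon)$. Hoeffding's inequality and a union bound give $\max X\le\sigma\sqrt{(\frac34+\gamma)\log d}+o(\varepsilon)$ with probability $1-o(1)$. Now let $\gamma\to0$. ∎

The fixed points of a typical rule thus owe their existence to the freedom of choosing a density at which the rule is slightly more permissive than average.

## 4 Structure of the Space of Solutions

From now on $\beta_0=\beta_1=\frac12$, so $B=0$. A rule has no homogeneous fixed point exactly when $0\notin K_0$ and $d\notin K_1$. This is the case for one quarter of all rules.

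**Theorem 3.** *Fix $0<\delta\le1/100$. For all but a fraction $o(1)$ of the rules, the following hold with probability at least $1-e^{-c_dN}$.*

*(a) Every dense fixed point has density within $\delta$ of $\frac12$.*

*(b) No two dense fixed points have Hamming distance in $[\eta N,(\frac12-\delta)N]$.*

*(c) If the rule has no homogeneous fixed point, then all fixed points are dense.*

*Proof.* By Lemma 4 and Pinsker's inequality, the profiles excluded in (a), and then those excluded in (b), have exponent at most $-2\delta^2+o(1)$. There are polynomially many profiles, so Lemma 1 proves both parts.

For (c), by symmetry it suffices to treat $\rho<\eta$ with $0\notin K_0$. For almost all rules, $K_0\cap[0,3(\log d)^3]$ contains no run of $\lfloor\frac12\sqrt{\log d}\rfloor$ consecutive integers. We claim that then $1-g_0(t)\ge d^{-1/2}$ for all $t\le2\eta$.

If $dt\le\frac13\log d$, the value $k=0$ alone has this much probability. Otherwise some $k\notin K_0$ lies within $\sqrt{dt}$ of $dt$, and it has probability of order $(dt)^{-1/2}\gg d^{-1/2}$. This proves the claim. Since $\nu_0\le2\eta$, we obtain $F(\nu)\le h(\eta)-\frac12d^{-1/2}<0$. ∎

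By (b), being at distance less than $\eta N$ is an equivalence relation on dense fixed points. We call its classes *clusters*. Different clusters are more than $(\frac12-\delta)N$ apart.

## 5 Freezing and Computational Hardness

**Freezing.** A node is *frozen* in a cluster if its state is constant on that cluster.

**Theorem 4.** *For all but a fraction $o(1)$ of the rules, w.h.p. every cluster has fewer than $N/d$ nodes that are not frozen.*

*Proof.* Almost all rules have one further property. For $1\le|j|\le(\log d)^4$ and every interval $I$ with $I,I+j\subseteq\{0,\dots,d\}$,
$$\big|\#\{k\in I:k,\,k+j\in K_a\}-|I|/4\big|\le4\sqrt{|I|\log d}.\tag{9}$$
Indeed, the count depends on at most $2|I|$ independent bits, each with effect at most 2. By McDiarmid's inequality each case fails with probability at most $2d^{-4}$. The proof of Lemma 2 then applies to $K_a\cap(K_a-j)$, with density $\frac14$.

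Suppose a cluster containing $x$ has at least $N/d$ unfrozen nodes. For a set $U$ and a node $i\notin U$, let $k_i$ be the number of occupied neighbours of $i$ in $x$. Let $\Delta_i$ be its change when all of $U$ is flipped. One of two cases occurs.

1. Some member of the cluster differs from $x$ on a set $U$ with $N/d\le|U|<\eta N$. Then $k_i+\Delta_i\in K_{x_i}$ for all $i\notin U$.
2. All difference sets are smaller than $N/d$. A union $U$ of some of them then has $N/d\le|U|\le2N/d$. We have $k_i+\Delta_i\in K_{x_i}$ for each $i\notin U$ with exactly one edge to $U$, as is seen from a member of the cluster whose difference set lies in $U$ and contains that neighbour.

In each case, apply Lemma 1 to the labels $(x_i,\mathbf 1\{i\in U\})$. Impose the stated condition and $k_i\in K_{x_i}$ outside $U$, and nothing on $U$. By Theorem 3(a), $x$ has density in $[0.49,0.51]$. It suffices to show $\Psi(p)<-0.001$, so suppose otherwise.

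Then $D(p\|\alpha\otimes\alpha)\le6/d$, so $p_s=\alpha+o(1)$ for $s=(a,0)$. Lemma 2 gives $\Gamma_s(p_s)\le\frac12+o(1)$. Also $H(\alpha)\le\log2+o(1)$. Hence $\frac d2D(p\|\alpha\otimes\alpha)\le0.002$, and so $D(p_s\|\alpha)\le0.01/d$.

Put $\lambda=d|U|/N\ge1$. The mean number of neighbours in $U$ under $p_s$ lies in $[\lambda/2,2\lambda]$, since otherwise $D(p_s\|\alpha)\ge\lambda/(8d)$. In case 1, this number is odd with probability at least $0.3$, and it exceeds $(\log d)^4$ with probability $o(1)$. In case 2, it equals one with probability at least $0.07$.

In both cases, with probability at least $0.07$ the extra condition is imposed with $1\le|\Delta_i|\le(\log d)^4$. Condition on the neighbours in $U$ and apply Lemma 2 and (9) to the others. This gives $\Gamma_s(p_s)\le\frac12-\frac{0.07}4+o(1)$. Hence $\Psi(p)\le-0.03$, a contradiction. ∎

Each cluster therefore has at most $2^{N/d}$ elements. There are at most $2e^{Nh(\eta)}$ configurations that are not dense. By Theorem 2, the number of clusters is $\exp(N(\Phi-O(1/d)))$. In the terminology of [1], almost every rule is in a frozen dynamical one-step replica symmetry breaking phase, with internal entropy at most $(\log2)/d$.

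**Low-degree algorithms.** We use the overlap gap method [16] in its ensemble form [17]. The idea of keeping success and stability together along a reversible chain is due to Huang and Sellke [18].

**Theorem 5.** *For all but a fraction $o(1)$ of the rules, the following holds. Let $\mathcal A(G)\in\mathbb R^N$ have coordinates that are polynomials of degree at most $L=o_N(N)$ in the adjacency matrix. Assume $\mathbb E\|\mathcal A(G)\|^2\le C_0N$ in the pairing model, with $C_0$ fixed. Then w.h.p. no dense fixed point $x$ satisfies $\|\mathcal A(G)-x\|^2\le N/20$.*

For rules without a homogeneous fixed point, Theorem 3(c) removes the word "dense".

Call a configuration *balanced* if its density lies in $[0.49,0.51]$. Extend configurations to half-edges through the nodes that carry them. For a permutation $\tau$ of the half-edges, let $\tau G$ be the image pairing. Let $\mathrm{dist}_\tau(x,y)$ be the fraction of half-edges $e$ with $x(e)\ne y(\tau e)$.

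**Lemma 6.** *Fix $\tau$. With probability at least $1-e^{-N/100}$, there are no balanced fixed points $x$ of $G$ and $y$ of $\tau G$ with $\mathrm{dist}_\tau(x,y)\in[0.1,0.4]$.*

*Proof.* For fixed $x$ and uniform $y$, the distance is an average of $N$ independent $[0,1]$-valued variables of mean $\frac12$. By Hoeffding's inequality there are at most $4^Ne^{-N/50}$ pairs to consider.

Fix one pair and label each half-edge $e$ by $(x(e),y(\tau e))$. All four label frequencies $\alpha_s$ are at least $0.04$. The pairing computation in the proof of Lemma 1 applies to any labelling of half-edges. So the profiles with $\frac d2D(p\|\alpha\otimes\alpha)>3$ have total probability at most $\mathrm{poly}(N)e^{-3N}$.

For the other profiles, $p_s=\alpha+o(1)$. At a cost $\mathrm{poly}(N)$, we may draw the partner labels independently from the laws $p_s$. The constraints on $x$ involve the first coordinates of $N$ disjoint groups of $d$ half-edges. By Lemma 2, each holds with probability $\frac12+O(\varepsilon)$.

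Now condition on all first coordinates. The second coordinates remain independent, with variances bounded below. The constraints on $y$ involve another partition into $N$ groups of size $d$, so Lemma 2 applies again. The total probability is at most $\mathrm{poly}(N)(\frac12+O(\varepsilon))^{2N}$, and a union bound concludes. ∎

*Proof of Theorem 5.* Suppose $\mathcal A$ succeeds with probability at least $q>0$ along a subsequence. We may assume $L\ge1$. Let $P$ be the symmetric Markov kernel that exchanges two independent uniform half-edges.

*Stability.* On partial pairings with at most $L$ pairs, $P$ acts as a symmetric stochastic matrix with diagonal entries at least $1-4L/m$. Its eigenvalues there are at least $1-8L/m$. The same holds on polynomials of degree at most $L$, which form an equivariant image of that space.

Fix $\gamma\le1/50$ with $6400\gamma C_0\le q^2/2$. Choose an even $\ell\in[\gamma m/2L,\gamma m/L]$, and obtain $G'$ from $G$ by $\ell$ exchanges. Then
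$$\mathbb E\|\mathcal A(G)-\mathcal A(G')\|^2\le2\cdot\frac{8L\ell}m\cdot C_0N\le16\gamma C_0N.$$
Call the step *good* if $\mathcal A$ succeeds at both ends and $\|\mathcal A(G)-\mathcal A(G')\|^2\le N/400$. Since $P^\ell$ is positive semidefinite, both ends succeed with probability at least $q^2$. So the step is good with probability at least $q^2/2$.

*A chain of good steps.* Choose an even $r$ with $m\le r\ell\le2m$, so $r=o_N(N)$. Run $r$ steps, producing $G_j=\tau_jG_0$. The restriction $\mathcal K$ of $P^\ell$ to good steps is symmetric. Jensen's inequality for its spectral measure shows that all steps are good with probability
$$\langle1,\mathcal K^r1\rangle\ge\langle1,\mathcal K1\rangle^r\ge(q^2/2)^r=e^{-o_N(N)}.\tag{10}$$

*Decorrelation.* After $r\ell$ exchanges, the image of a half-edge is a mixture of its starting point and the uniform law. The uniform law has weight $1-(1-2/m)^{r\ell}>0.86$. For fixed balanced $x,y$ this gives $\mathbb E\,\mathrm{dist}_{\tau_r}(x,y)>0.42$.

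Changing one exchange moves this distance by at most $4/m$. By McDiarmid's inequality it is below $0.1$ with probability at most $e^{-m/200}$. For large $d$ this beats a union bound over the $4^N$ pairs.

*Contradiction.* Outside an exponentially unlikely event, three things hold: all dense fixed points of all $G_j$ are balanced, Lemma 6 holds for $G_0$ and every $\tau_j$, and $\mathrm{dist}_{\tau_r}\ge0.1$ for all balanced pairs. By (10), with positive probability all steps are good as well.

Let $x^j$ be a dense fixed point witnessing success on $G_j$. Then
$$\|x^{j+1}-x^j\|^2\le\big(2/\sqrt{20}+1/20\big)^2N<N/4.$$
The sequence $\mathrm{dist}_{\tau_j}(x^0,x^j)$ starts at $0$ and ends at $0.1$ or above. Its increments are at most $\frac14+2\ell/m<0.3$. It therefore visits $[0.1,0.4]$, contradicting Lemma 6. ∎

## Conclusion

For almost every outer-totalistic rule of large fixed degree we have proved the following.

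- Fixed points exist, and the replica symmetric entropy is exact. It is asymptotic to $\sqrt{3/8}\,(\pi d)^{-1/4}\sqrt{\log d}$.
- The dense fixed points form exponentially many distant clusters, all of which are frozen.
- Polynomials of degree $o(N)$ do not find them. For almost all rules without a homogeneous fixed point, they find no fixed point at all.

Theorem 5 concerns a class of algorithms and is not a lower bound for all of polynomial time. Threshold rules are not equidistributed and lie outside Theorem 1. It would be interesting to find the exact condition under which the two entropies agree, and to reach the small degrees studied in [1].

## Appendix A. Proofs of Lemmas 1–4

**Proof of Lemma 1.** There are $N!/\prod_s(N\alpha_s)!$ labellings with frequencies $\alpha$. Put $n_{sr}=mp(s,r)$. A given labelling has profile $p$ with probability
$$\prod_s\frac{(m\alpha_s)!}{\prod_rn_{sr}!}\cdot\frac{\prod_{s<r}n_{sr}!\,\prod_s(n_{ss}-1)!!}{(m-1)!!}\le\mathrm{poly}(N)\,e^{-\frac m2D(p\|\alpha\otimes\alpha)}.$$
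For positive profiles, Stirling's formula shows that the product of these two quantities is
$$\asymp N^{-n/2}\exp\big(N[H(\alpha)-\tfrac d2D(p\|\alpha\otimes\alpha)]\big).$$

Given the profile, the partner labels seen from label $s$ form a uniform arrangement with composition $p_s$, independently for different $s$. This is the law of independent $p_s$-samples conditioned on their composition, an event of probability at least $1/\mathrm{poly}(N)$. Replacing $p_s$ by $w$ multiplies the probability of each such arrangement by $e^{-m\alpha_sD(p_s\|w)}$. Under $w$, all constraints at label $s$ hold with probability $\Gamma_s(w)^{N\alpha_s}$. This proves the upper bound.

Under the lattice hypothesis, the count vector has nondegenerate covariance, so the minimizers in (2) persist and vary smoothly. At a minimizer, the count vector conditioned on being allowed has mean $dp_s$. By the local limit theorem, the required composition has probability $\asymp N^{-(|S|-1)/2}$, both with and without the constraints. These two factors cancel, which proves the sharp estimate. ∎

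For one replica, the lattice hypothesis follows from the two consecutive elements of $K_a$. For two replicas, a count vector is determined by $k$, $k'$ and the number of neighbours labelled $(1,1)$. That number can change by one at fixed $k,k'\in(0,d)$. Consecutive elements of $K_a$ and $K_{a'}$ provide the other two generators.

**Proof of Lemma 2.** The law of $k$ is log-concave, and its largest atom is $b=O(V^{-1/2})$. The sets $I_y=\{j:\mathbb P(k=j)>y\}$ are therefore intervals, and $\int_0^b|I_y|\,dy=1$. By (1) and Cauchy–Schwarz,
$$|\mathbb P(k\in K_a)-\beta_a|\le\int_0^b\sqrt{2|I_y|\log d}\,dy\le\sqrt{2b\log d}.\qquad∎$$

**Proof of Lemma 3.** The generating function of the two counts is
$$\big(1+t(z-1)+t'(z'-1)+u(z-1)(z'-1)\big)^d.$$
Let $\chi_a$ be the indicator of $K_a$, let $\Delta$ be the forward difference, and put $n=i+j+l$. Then
$$\partial_t^i\partial_{t'}^j\partial_u^l\Gamma_s=\frac{d!}{(d-n)!}\,\mathbb E\big[\Delta^{i+l}\chi_a(k)\,\Delta^{j+l}\chi_{a'}(k')\big],$$
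where $(k,k')$ is the sum of $d-n$ samples from $w$.

Write $w$ as a mixture in which the uniform law has constant weight. Except with probability exponentially small in $d$, a positive proportion of the samples comes from the uniform law. Condition on which samples these are and on the remaining ones. Then $k$ and $k'$ are independent shifted symmetric binomials with order $d$ trials.

Split each binomial into two halves. Averaging over the first half makes $\chi_a-\beta_a$ uniformly $O(\varepsilon)$, by Lemma 2. The $r$-th difference of the law of the second half has $\ell^1$ norm $O(d^{-r/2})$. This follows from unimodality for $r=1$, and from one more splitting for $r=2$. Therefore
$$\mathbb E\Delta^r(\chi_a-\beta_a)(k)=O(\varepsilon d^{-r/2}),\qquad r\le2.$$
Multiplying the two factors proves the bound for $\Gamma_s$. The proof for $g_a$ is the same with one factor. ∎

**Proof of Lemma 4.** In both parts the hypothesis gives
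$$\sum_s\alpha_sD(p_s\|\alpha)=D(p\|\alpha\otimes\alpha)\le6/d.$$
Call $s$ *common* if $\alpha_s\ge50/(\log d)^3$. For such $s$ we have $D(p_s\|\alpha)<\eta/8$. Every event $E$ with $\alpha(E)\ge\eta$ then has $p_s(E)\ge\alpha(E)/2$, since otherwise $D(p_s\|\alpha)\ge\alpha(E)/8$.

In (a), the neighbour count at a common label has variance at least $(\log d)^3/4$. Lemma 2 gives $\Gamma_s(p_s)=\beta_s+o(1)$.

In (b), let $(b,b')\sim p_s$ with $s$ common. The bit $b'$ differs from each of $0,1,b,1-b$ with probability at least $\eta/2$. Hence $\mathbb E\operatorname{Var}(b'\mid b)\ge\eta/4$. Given the $d$ bits of the first replica, $k'$ is a sum of independent bits with variance at least $\min(k,d-k)\,\eta/4$. Also $\min(k,d-k)\ge cd/4$ except with probability exponentially small in $d$. Apply Lemma 2 first to $k'$ and then to $k$. This gives $\Gamma_s(p_s)=\beta_a\beta_{a'}+o(1)$.

The other labels have total weight $o(1)$ and satisfy $\Lambda_s\le0$. It remains to insert these bounds in (3) and to use
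$$h(\rho)+\sum_a\rho_a\log\beta_a=B-D(\rho\|\rho^*),$$
together with its two-replica version. ∎

## Appendix B. Conditioning on Short Cycles

The numbers $X_k$ of $k$-cycles of $G$, for $k\ge1$, are asymptotically independent Poisson variables with means $\lambda_k=(d-1)^k/2k$. We use the following theorem [11, Theorem 1]. Suppose there are numbers $\delta_k>-1$ such that:

1. $\sum_k\lambda_k\delta_k^2<\infty$;
2. under the law reweighted by $Y$, the joint factorial moments of the $X_k$ converge to those of independent Poisson variables with means $\lambda_k(1+\delta_k)$;
3. $\mathbb EY^2/(\mathbb EY)^2\to\exp(\sum_k\lambda_k\delta_k^2)$.

Then $Y/\mathbb EY$ converges in distribution to an almost surely positive variable.

**Half-edge labels.** Give each half-edge a label in $\Omega=\{0,1\}^2$, standing for its own state and its partner's state. A labelling is *admissible* if the labels at each node share their first coordinate $a$ and their second coordinates sum to an element of $K_a$. It is *consistent* if partners carry swapped labels. Fixed points are exactly the admissible consistent labellings.

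The star law $\mu$ is an exchangeable law on $\Omega^d$ with marginal $\nu$. On admissible stars it is a product of weights of the labels. So $N$ independent stars, conditioned on their profile, are uniform among the admissible labellings with that profile. At finite $N$ we use $\nu^{(N)}$ and its star law, which converge to $\nu$ and $\mu$. We suppress this in the notation.

Let $\mathcal H$ be the three-dimensional space of centred functions in $L^2(\nu)$. Let $T$ be the swap operator, and define
$$(R\varphi)(\omega)=\mathbb E_\mu[\varphi(\omega_2)\mid\omega_1=\omega],\qquad M=RT,\qquad\delta_k=\operatorname{tr}_{\mathcal H}M^k.$$

**Condition 1.** The operator $R$ fixes centred functions of the own state. Its other two eigenvalues on $\mathcal H$ are the correlations $c_a$ of two neighbours given the central state $a$. Given $a$, the variance of the neighbour count is $d\nu_a(1-\nu_a)(1+(d-1)c_a)$.

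This variance is also the second derivative of $d\log(1+e^\theta)+\log g_a(t)$ in $\theta=\log\frac t{1-t}$, taken at $t_a$. By Lemma 3 and (5), it equals $d\nu_a(1-\nu_a)(1+O(\varepsilon))$. Hence $c_a=O(\varepsilon/d)$.

Thus $M=\Pi T+o(1/d)$, where $\Pi$ is the rank-one projection onto centred functions of the own state. We have $(\Pi T)^2=\vartheta\,\Pi T$, where $\vartheta$ is the correlation across an edge. By (8), $\vartheta=o(d^{-1/2})$. It follows that $M^2=\vartheta M+o(1/d)$, so all eigenvalues of $M$ are $o(d^{-1/2})$. Therefore
$$\sum_k\lambda_k\delta_k^2=-\tfrac12\log\det\big(I-(d-1)M\otimes M\big)<\infty.\tag{11}$$

**Condition 2.** The reweighted law is obtained by drawing a uniform admissible labelling with profile $\nu$, and then a uniform consistent pairing. The conditioning on the profile has probability at least $1/\mathrm{poly}(N)$, so the empirical star law converges to $\mu$.

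Let $\mu_2$ be the two-coordinate marginal of $\mu$. About $m(d-1)\mu_2(\omega,\omega')$ ordered pairs of half-edges at a common node have labels $(\omega,\omega')$. Two given compatible half-edges, one labelled $\omega'$, are paired with probability asymptotic to $1/(m\nu(\omega'))$. The expected number of $k$-cycles therefore tends to
$$\lambda_k\sum\prod_{i=1}^k\frac{\mu_2(\omega_i,\omega_i')}{\nu(\omega_i)}=\lambda_k(1+\delta_k),$$
where the sum is over cyclic sequences in which $\omega_{i+1}$ is the swap of $\omega_i'$.

The same count factorizes over disjoint cycles. Unions of distinct overlapping cycles have more edges than nodes and contribute $O_d(1/N)$. This gives the joint factorial moments. The term with all labels $(0,0)$ is positive, because $K_0$ has an element at most $d-2$. So $\delta_k>-1$.

**Condition 3.** Take two independent uniform admissible labellings with profile $\nu$. Let $Q(n)$ be the law of their joint count vector $n\in\mathbb Z^{\Omega\times\Omega}$. Let $W(n)$ be the probability that both are consistent, divided by the square of the probability that one is. Then
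$$\mathbb EY^2/(\mathbb EY)^2=\sum_nQ(n)W(n).$$
Define $Q_0$ in the same way, but without requiring admissibility. Every pairing has the same number of consistent labellings with profile $\nu$. Hence $\sum_nQ_0(n)W(n)=1$.

Write $n/m=(\nu\otimes\nu)(1+\zeta/\sqrt m)$ with $\zeta\in\mathcal H\otimes\mathcal H$. The weight $W$ is supported on the $n$ that are invariant under the swap and have even diagonal entries. For these, $\zeta$ lies in the five-dimensional space $V_+$ fixed by $T\otimes T$. Stirling's formula shows that $Q_0W$ is locally proportional to $e^{-|\zeta|^2/4}$ and has negligible tails. Its limit is the Gaussian law of covariance $2I$ on $V_+$.

For independent stars, the $\mathcal H\otimes\mathcal H$ component of the normalized counts has covariance
$$\mathcal C=I+(d-1)R\otimes R.$$
This operator is positive definite by the eigenvalue bounds above. The component is uncorrelated with the two marginal count vectors.

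By Appendix A, the only lattice restriction on star counts is that the number of half-edges with each own state is divisible by $d$. The lattice thus has index $d$ for one replica and $d^3$ for two. Let $n_{11}$ count the half-edges with own states $(1,1)$. The local limit theorem gives, for bounded $\zeta$,
$$\frac{Q(n)}{Q_0(n)}=(1+o_N(1))\,\frac{d\,\mathbf 1\{d\mid n_{11}\}}{\sqrt{\det\mathcal C}}\,\exp\Big(-\tfrac12\langle\zeta,(\mathcal C^{-1}-I)\zeta\rangle\Big).$$

Replace an edge with end states $(1,1),(0,0)$ by one with end states $(1,0),(0,1)$. This preserves both marginal profiles and changes $n_{11}$ by one. So the divisibility condition selects a sublattice of index $d$ in the support of $W$, and the factor $d$ cancels in the Riemann sum.

Lemma 1 and Proposition 5 give $Q(n)W(n)\le O_d(N^{-5/2})e^{-c_d|\zeta|^2}$ near the product profile. By Section 2, the total contribution of all other profiles is exponentially small. Dominated convergence therefore applies. With $P_+$ the orthogonal projection onto $V_+$, the Gaussian integral gives
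$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\longrightarrow\Big[\det\mathcal C\cdot\det\nolimits_{V_+}\big(2P_+\mathcal C^{-1}P_+-I\big)\Big]^{-1/2}.$$

Finally, $T\otimes T=2P_+-I$, so
$$I-(d-1)M\otimes M=I-(\mathcal C-I)(T\otimes T)=\mathcal C\,\big(2\mathcal C^{-1}P_+-T\otimes T\big).$$
The last factor is the identity on $V_+^\perp$, and its compression to $V_+$ is $2P_+\mathcal C^{-1}P_+-I$. The limit is therefore $\det(I-(d-1)M\otimes M)^{-1/2}$. By (11), this is condition 3, and the proof of Theorem 1 is complete. ∎
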